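# A short proof of Hanneke's rates for the A² algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanneke (2011, Theorem 4) proved that the active learning algorithm A² adapts to Tsybakov noise, for every VC class with finite disagreement coefficient. We give a shorter proof for the same algorithm under the same hypotheses. It takes the error of the classifier actually returned and bounds the length of each phase by inspecting that phase's next-to-last round. The argument also removes a factor log n from the bound. The only outside results it uses are Sauer's lemma and Hoeffding's inequality.

## 1. The theorem

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d. copies of $(X,Y)$, with $Y\in\{-1,+1\}$. Let $\mathcal C$ be a class of classifiers of VC dimension $d$. Write $P(A)=\Pr(X\in A)$ and

$$\mathrm{er}(h)=\Pr(h(X)\ne Y),\qquad \nu=\inf_{h\in\mathcal C}\mathrm{er}(h),\qquad \mathcal C(s)=\{h\in\mathcal C:\mathrm{er}(h)-\nu\le s\}.$$

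The infimum need not be attained. We write $\mathrm{er}(h\mid R)$ for the error conditional on $X\in R$, and $\mathrm{er}_Q(h)$ for the empirical error on a sample $Q$.

For $V\subseteq\mathcal C$, let $\mathrm{DIS}(V)$ be the set of points where two members of $V$ disagree. Let $B(h,r)=\{g\in\mathcal C:P(g\ne h)\le r\}$. The *disagreement coefficient* is

$$\theta=\liminf_{k\to\infty}\theta_{h^{[k]}},\qquad \theta_h=\sup_{r>0}\frac{P(\mathrm{DIS}(B(h,r)))}{r},$$

where $h^{[k]}\in\mathcal C$ is any sequence with $\mathrm{er}(h^{[k]})\downarrow\nu$.

*Tsybakov's condition*, with parameters $\mu>0$ and $\kappa\ge1$, is

$$P(g\neq h)\le\mu s^{1/\kappa}\qquad\text{for all } s>0 \text{ and } g,h\in\mathcal C(s).\tag{T}$$

**Conventions.** As in [H11], we assume $\theta>0$ and $d\ge1$. We may assume that both are finite and that $\mu\ge1$.

It follows that $\theta\ge1$, because $\theta_h\in\{0\}\cup[1,\infty]$ for every $h\in\mathcal C$. Indeed, if some $g\in\mathcal C$ has $P(g\ne h)=r>0$, that radius gives $\theta_h\ge1$. Otherwise every ball equals $\mathcal C$, and $\theta_h\in\{0,\infty\}$.

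As usual, sampling regions and suprema over $\mathcal C$ are taken to be measurable. Elsewhere $P(\mathrm{DIS}(\cdot))$ may be an outer measure, since we use only its monotonicity.

**The algorithm.** Fix a label budget $n$ and $\delta\in(0,1/2)$. Put $G(q)=\infty$ for $q<d$, and otherwise

$$G(q)=\frac1q+\sqrt{\frac{\ln(4n/\delta)+d\ln(2eq/d)}{q}}.$$

For the current sample $Q$, put

$$UB(h)=\min\{\mathrm{er}_Q(h)+G(|Q|),1\},\qquad LB(h)=\max\{\mathrm{er}_Q(h)-G(|Q|),0\}.$$

The following is Algorithm 1 of [H11], with the same constants and step numbers.

```
0.  V ← C,  R ← DIS(C),  Q ← ∅,  m ← 0
1.  For t = 1,…,n:
2.     If P(DIS(V)) ≤ P(R)/2:
3.        R ← DIS(V),  Q ← ∅
4.        If P(R) ≤ 2^(−n), return any h ∈ V
5.     m ← the least m' > m with X_m' ∈ R
6.     Request Y_m and add (X_m, Y_m) to Q
7.     V ← {h ∈ V : LB(h) ≤ min_V UB}
8.     h_t ← a minimizer of UB over V
9.     β_t ← (UB(h_t) − min_V LB) · P(R)
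10. Return the h_t with the smallest β_t
```

The minima exist because $UB$ and $LB$ take finitely many values. Steps 2–4 ensure that $P(R)>0$ in step 5.

**Theorem 1.** *Assume (T), and let $K=d\ln n+\ln(1/\delta)$. There is a constant $c$, depending only on $\kappa$ and $\mu$, such that for every $n$, with probability at least $1-\delta$, the output $\hat h_n$ satisfies*

$$\mathrm{er}(\hat h_n)-\nu\le\begin{cases}2\exp\left(-\dfrac{n}{c\,\theta^2K}\right),&\kappa=1,\\[3mm] c\left(\dfrac{\theta^2K}{n}\right)^{\kappa/(2\kappa-2)},&\kappa>1.\end{cases}$$

Hanneke's Theorem 4 is this statement with $K\log n$ in place of $K$ in the second line.

## 2. Previous work and what is new

A² is due to Balcan, Beygelzimer and Langford [BBL06]. Hanneke [H07] introduced the disagreement coefficient to analyze it. Theorem 4 of [H11], whose conference version is [H09], answered the main question of that paper: can an algorithm that does not know $\kappa$ achieve the exponent $\kappa/(2\kappa-2)$ for general classes? Castro and Nowak [CN08] had shown that this exponent is optimal for thresholds.

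Hanneke's is the only proof of that theorem that I know. Rates linear in $\theta$ are known for other algorithms; see [H11, Theorem 5] and [K10, H14, ZC14, HY19]. Those proofs rest on variance-sensitive deviation inequalities, and their conclusions do not cover the algorithm above.

The proof here keeps the three basic facts in every analysis of A²: the confidence intervals are valid, good classifiers survive, and the mass of $R$ halves between phases. It replaces the rest of the original argument as follows.

| Task | Proof in [H11] | Proof here |
|---|---|---|
| Show that $\mathrm{DIS}(V)$ shrinks | An auxiliary set $V^{(\theta)}$ defined by a limsup, two cases, an exchange of limits with $\mathrm{DIS}$ and $P$, and a seven-line chain of set relations | One inclusion, $V\subseteq\mathcal C(s)$, and Lemma 2 |
| Bound a phase's length | Eliminate $P(R)$ through displays (5)–(9) | Substitute two lower bounds on $s$ |
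| Obtain the rate | Invert the implicit inequality (10), a step left to the reader | Read it off |

Placing the surviving classifiers inside an excess-risk level set is a familiar idea from other algorithms [DHM07, K10, H14]. So is summing a geometric series over epochs. The new point is that for A² a single number $s$, read in the next-to-last round of a phase, controls the final error, the mass of the phase, and its length.

The improved logarithmic factor comes from the same calculation. Hanneke suggested that a refined analysis and changes to the algorithm should reduce his $\log^2 n$ to $\log n\log\log n$ or better. Theorem 1 gives $\log n$ with no change to the algorithm.

Section 3 is the replacement for the original proof. Section 4 proves the uniform convergence step, for which [H11] cites Vapnik. Section 5 is a supplement that Theorem 1 does not use. I do not reprove Theorems 5–9 of [H11], which concern other algorithms.

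## 3. Proof of Theorem 1

For $n=1$, both bounds exceed 1 when $c$ is large. So let $n\ge2$, and put

$$L=16\bigl(\ln(4n/\delta)+d\ln(2en)\bigr)\le112K.$$

For $d\le q\le n$ we have $2G(q)\le\sqrt{L/q}$, and for $q<d$ we have $1\le\sqrt{L/q}$. Hence in every round

$$UB(h)-LB(h)\le\min\bigl\{1,\sqrt{L/|Q|}\bigr\}.\tag{1}$$

By Section 4, with probability at least $1-\delta$, we have $LB(h)\le\mathrm{er}(h\mid R)\le UB(h)$ for all $h\in\mathcal C$ in all rounds. Fix such a run. The rest of the proof is deterministic.

Since $V$ only shrinks, its members always agree outside $R$. Therefore, just before step 7 of any round, with $p=P(R)$,

$$\mathrm{er}(h)-\mathrm{er}(g)=p\bigl(\mathrm{er}(h\mid R)-\mathrm{er}(g\mid R)\bigr)\le p\bigl(UB(h)-LB(g)\bigr)\qquad(g,h\in V).\tag{2}$$

**Lemma 2.** *For every $s>0$, $P(\mathrm{DIS}(\mathcal C(s)))\le\theta\mu s^{1/\kappa}$.*

*Proof.* For large $k$ we have $h^{[k]}\in\mathcal C(s)$, so (T) gives $\mathcal C(s)\subseteq B(h^{[k]},\mu s^{1/\kappa})$. Thus $P(\mathrm{DIS}(\mathcal C(s)))\le\theta_{h^{[k]}}\mu s^{1/\kappa}$. Take the lower limit. ∎

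**Lemma 3.** *At all times, $\inf_V\mathrm{er}=\nu$. At the end of round $t$, let $w=\max_V(UB-LB)$ and $s=2pw$. Then*

$$V\subseteq\mathcal C(s)\qquad\text{and}\qquad \mathrm{er}(h_t)-\nu\le\beta_t\le pw.$$

*Proof.* Let $u=\min_V UB$ before step 7. That step keeps exactly the classifiers whose intervals $[LB,UB]$ contain $u$. So $UB(h_t)=u$, and all surviving intervals lie in $[u-w,u+w]$.

A deleted $g$ has $LB(g)>UB(h_t)$, so $\mathrm{er}(g)>\mathrm{er}(h_t)$ by (2). Hence $\inf_V\mathrm{er}$ never changes. Taking the supremum over surviving $g$ in (2) now gives

$$\mathrm{er}(h)-\nu\le p\bigl(UB(h)-\min_V LB\bigr)\qquad(h\in V).$$

The right side is at most $2pw$. For $h=h_t$ it equals $\beta_t$ and is at most $pw$. ∎

**Counting the rounds.** Let $\varepsilon=\mathrm{er}(\hat h_n)-\nu$ be the excess error of the output. We may assume $\varepsilon>0$. Put

$$J=\log_2\frac2\varepsilon,\qquad r=2\theta\mu\,\varepsilon^{1/\kappa},\qquad M=\frac{4Lr^2}{\varepsilon^2}=16L\theta^2\mu^2\varepsilon^{2/\kappa-2}\ge1.$$

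We claim that, for a constant $c_\kappa$ depending only on $\kappa$,

$$n\le J+MJ\quad\text{if }\kappa=1,\qquad\qquad n\le J+c_\kappa M\quad\text{if }\kappa>1.\tag{3}$$

If the algorithm returns in step 4, then $\varepsilon\le P(R)\le2^{-n}$, because $\inf_V\mathrm{er}=\nu$. In that case $n\le J$, and (3) holds.

Otherwise, the executions of step 3 divide the $n$ rounds into *phases*. Call $p=P(R)$ the mass of a phase. By Lemma 3 and step 10, in every round

$$\varepsilon\le\beta_t\le pw\le p.\tag{4}$$

The masses therefore lie in $[\varepsilon,1]$. Each is at most half the previous one, so there are at most $J$ phases.

Take a phase of mass $p$ with $q+1$ rounds, where $q\ge1$. Consider $V$, $w$ and $s=2pw$ at the end of its $q$-th round, when $|Q|=q$. By (4), $s\ge\varepsilon$. The test in step 2 fails in the next round, so Lemmas 2 and 3 give $p<2P(\mathrm{DIS}(V))\le2\theta\mu s^{1/\kappa}$. These two facts say that

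$$s\ge\varepsilon\max\{1,(p/r)^\kappa\}.\tag{5}$$

Substituting into (1),

$$q\le\frac L{w^2}=\frac{4Lp^2}{s^2}\le M\min\bigl\{(p/r)^2,\ (r/p)^{2\kappa-2}\bigr\}.\tag{6}$$

The final bound also holds when $q=0$.

Now sum $q+1$ over the phases. If $\kappa=1$, the minimum in (6) is at most 1, which gives (3). If $\kappa>1$, the minima decay geometrically on both sides of $p=r$. Their sum is then at most

$$c_\kappa=\sum_{j\ge0}4^{-j}+\sum_{j\ge0}4^{-(\kappa-1)j},$$

which again gives (3).

**The rates.** For $\kappa=1$, (3) gives $n\le32L\theta^2\mu^2\log_2(2/\varepsilon)$, that is,

$$\varepsilon\le2\cdot2^{-n/(32L\theta^2\mu^2)}.$$

For $\kappa>1$, $J$ is at most a $\kappa$-dependent multiple of $\varepsilon^{2/\kappa-2}$. So (3) gives $n\le c'_\kappa L\theta^2\mu^2\varepsilon^{2/\kappa-2}$, that is,

$$\varepsilon\le\bigl(c'_\kappa L\theta^2\mu^2/n\bigr)^{\kappa/(2\kappa-2)}.$$

Since $L\le112K$, these are the stated bounds. ∎

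## 4. The confidence intervals are valid

In [H11], this step is a union bound over applications of Vapnik's inequality at level $\delta/n$. Because the phases begin and end at data-dependent times, we take the union over all $n^2$ pairs of a phase number and a sample size. This requires failure probability $\delta/n^2$ with the same $G$, which Devroye's device of a large ghost sample [D82] supplies.

We use two classical facts.

- **Sauer's lemma** [S72]. On $N\ge d$ points, $\mathcal C$ realizes at most $(eN/d)^d$ labelings.
- **Hoeffding's inequality** [Ho63]. If $A$ is the average of $q$ draws without replacement from a finite list of numbers in $[0,1]$, then $\mathbb E e^{\lambda(A-\mathbb EA)}\le e^{\lambda^2/(8q)}$ for all real $\lambda$.

**Lemma 4.** *Let $S$ be an i.i.d. sample of size $q$ from any distribution, and let $Z=\sup_{h\in\mathcal C}|\mathrm{er}_S(h)-\mathrm{er}(h)|$, with $\mathrm{er}$ computed under that distribution. Then $\Pr(Z>G(q))\le\delta/n^2$.*

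*Proof.* Write $G=G(q)$. We may assume $G\le1$, and hence $q\ge d$. Extend $S$ to an i.i.d. sample $T$ of size $N=\lceil4q^2/d\rceil$, and let $a=1-q/N$. Then

$$a\bigl(\mathrm{er}_S(h)-\mathrm{er}(h)\bigr)=\mathbb E\bigl[\mathrm{er}_S(h)-\mathrm{er}_T(h)\mid S\bigr].$$

By exchangeability, we may regard $S$ as drawn without replacement from $T$. Jensen's inequality and the two facts above give, for $\lambda>0$,

$$\mathbb Ee^{\lambda aZ}\le\mathbb E\sup_{h}e^{\lambda|\mathrm{er}_S(h)-\mathrm{er}_T(h)|}\le2(eN/d)^de^{\lambda^2/(8q)}.$$

Markov's inequality with $\lambda=4qaG$ yields $\Pr(Z>G)\le2(eN/d)^de^{-2qa^2G^2}$. Our choice of $N$ ensures that

$$2qa^2G^2\ge2qG^2-\frac{4q^2}N\ge2qG^2-d,\qquad N^d\le e^{1/4}(4q^2/d)^d.$$

Hence, by the definition of $G$,

$$\Pr(Z>G)\le3(2eq/d)^{2d}e^{-2qG^2}\le3\left(\frac{\delta}{4n}\right)^2\le\frac\delta{n^2}.\qquad∎$$

Now condition on the history just before the first sample of the $j$-th phase, if that phase occurs. The region $R$ is then fixed, and the index $m$ is a stopping time. So the later pairs with $X_i\in R$ form an i.i.d. sequence with the conditional law given $X\in R$. Throughout the phase, $Q$ is an initial segment of this sequence.

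Apply Lemma 4 to the initial segments of lengths $1,\dots,n$, whether or not the algorithm reaches them. There are at most $n$ phases, so the total failure probability is at most $\delta$. This completes the proof of Theorem 1.

## 5. Supplement: the same count gives a rate linear in θ

The square in $\theta^2$ comes from the interval width (1). With intervals for *differences* of errors, in the style of [DHM07], the same count gives linear dependence on $\theta$. Such rates are known, as noted in Section 2. This section shows that they need no further counting argument.

We use the relative deviation inequality of Vapnik and Chervonenkis (see [BoBL05, Theorem 5.1]). Let $\mathcal F$ be a class of $\{0,1\}$-valued functions with growth function $\Pi$, and let $\mathbb E_q$ denote the mean over $q$ i.i.d. points. If $\alpha^2\ge(4/q)\ln(8\Pi(2q)/\eta)$, then with probability at least $1-\eta$,

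$$|\mathbb Ef-\mathbb E_qf|\le\alpha\sqrt{\max\{\mathbb Ef,\mathbb E_qf\}}\qquad\text{for all }f\in\mathcal F.$$

In particular, $|\sqrt{\mathbb Ef}-\sqrt{\mathbb E_qf}|\le\alpha$.

Put $L'=4\ln(8n^2(2n+1)^{2d}/\delta)$, which is $O(K)$ for $n\ge2$, and let $\alpha=\sqrt{L'/|Q|}$. Before step 7, let $g$ minimize $\mathrm{er}_Q$ over $V$. Let $\rho_Q(h)$ be the fraction of $Q$ on which $h\ne g$, and let $\rho_R(h)=P(h\ne g\mid R)$. Define $UB(h)$ and $LB(h)$ as

$$\mathrm{er}_Q(h)-\mathrm{er}_Q(g)\pm4\alpha\bigl(\sqrt{\rho_Q(h)}+\alpha\bigr),\qquad\text{clipped to }[-1,1].$$

**Proposition 5.** *With these intervals, Theorem 1 holds with $\theta$ in place of $\theta^2$.*

*Proof.* Apply the relative deviation inequality with $\eta=\delta/n^2$ to the functions $\mathbf 1[h(x)\ne y=h'(x)]$, for $h,h'\in\mathcal C$. Their growth function satisfies $\Pi(2q)\le(2q+1)^{2d}$. Take the same union bound as in Section 4.

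A difference of errors is the difference of the means of two such functions, and a disagreement probability is their sum. So with probability at least $1-\delta$, in every round,

$$LB(h)\le\mathrm{er}(h\mid R)-\mathrm{er}(g\mid R)\le UB(h),\qquad \sqrt{\rho_Q(h)}\le\sqrt{\rho_R(h)}+2\alpha.$$

Thus (2) holds, and Lemma 3 and (5) follow as before. Now $w\le2$, so $p\ge\varepsilon/2$ and there are at most $J+1\le2J$ phases.

Consider the $q$-th round of a phase with $q+1$ rounds. The classifier $g$ minimizes $UB$, so it survives. Since $V\subseteq\mathcal C(s)$, condition (T) gives $\rho_R(h)\le\mu s^{1/\kappa}/p$ for every survivor $h$. Therefore

$$s=2pw\le16\alpha\sqrt{\mu p\,s^{1/\kappa}}+48\alpha^2p.$$

One of the two terms is at least $s/2$. Since $\alpha^2=L'/q$, $s\le4$ and $\mu\ge1$, either case gives $q\le1024L'\mu p\,s^{1/\kappa-2}$. Substituting (5),

$$q\le2048L'\theta\mu^2\varepsilon^{2/\kappa-2}\min\bigl\{p/r,\ (r/p)^{2\kappa-2}\bigr\}.$$

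This replaces (6). Summing over the phases and solving for $\varepsilon$ as in Section 3 proves the proposition. ∎

For $\kappa>1$, this is the rate that [H11, Theorem 5] obtains for a different algorithm using local Rademacher complexities.
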